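\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NCQSym}{\mathrm{NCQSym}}
\newcommand{\NCPeak}{\mathrm{NC}\Pi}
\newcommand{\iDes}{\mathrm{iDes}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\boldeta}{{\boldsymbol{\eta}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

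\title[Positive internal coproducts]{Positive internal coproducts for the peak algebra in noncommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05, 05A15, 16T30, 14L05}
\keywords{peak algebra, internal coproduct, alternating permutations, increasing trees, formal group laws}

\begin{document}

\begin{abstract}
Aliniaeifard and Li proved that the peak algebra in noncommuting variables, $\NCPeak$, is a left co-ideal of $\NCQSym$ under the internal coproduct. They wrote the structure constants as alternating sums, conjectured that these are non-negative, and asked for a cancellation-free formula. We prove the conjecture by showing that the constants count alternating words, and we strengthen it to a positive expansion in fundamental functions. Their basis belongs to a family of bases of $\NCQSym$ indexed by invertible power series $f$. For every $f$ we express the structure constants as sums over increasing trees, and we prove that they are all non-negative if and only if $f'(0)(1+f)/f'$ has non-negative coefficients. We also determine the left co-ideals obtained by restricting block sizes in any of these bases. As a by-product, a real formal group law has non-negative coefficients as soon as its coefficients of $x^ky$ are non-negative.
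\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The peak algebra $\Pi$ is the subalgebra of the quasisymmetric functions $\QSym$ that Stembridge \cite{S97} built from enriched $P$-partitions. It is a Hopf subalgebra \cite{BMSvW}, and it is the natural home of the flag enumeration of Eulerian posets \cite{BHvW}. The algebra $\QSym$ carries a second coproduct, the internal coproduct of Gessel \cite{G84}, which is dual to multiplication in the descent algebras. Schocker \cite{S05} showed that $\Pi$ is a left co-ideal for it.

Aliniaeifard and Li \cite{AL} lifted this theory to the algebra $\NCQSym$ of quasisymmetric functions in noncommuting variables. Their peak algebra $\NCPeak$ has a basis $\{\boldeta_\phi\}$, indexed by odd set compositions, which lifts the monomial peak functions of Hsiao \cite{H07}. Their main theorem on the internal coproduct \cite[Theorem 13.1]{AL} states that $\NCPeak$ is a left co-ideal of $\NCQSym$, with structure constants $C_\varphi^{\phi\psi}$ given by M\"obius inversion. They conjectured that these constants are non-negative, and they left open the problem of finding a cancellation-free formula. The case $\psi=\phi$ reduces to an identity between Catalan and tangent numbers, which was proved by Zhao, Lin and Zang \cite{ZLZ} and then, with an involution, by Kim and Lin \cite{KL}.

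The basis $\{\boldeta_\phi\}$ comes from the monomial basis by a change of variable of the kind studied by Hoffman \cite{H00}, Hoffman and Ihara \cite{HI}, and Foissy, Patras and Thibon \cite{FPT}. Bouillot, Novelli and Thibon \cite{BNT} observed that the \emph{product} in such a basis is controlled by a formal group law, and they worked out the law $(x+y+axy)/(1-bxy)$ in both $\QSym$ and $\NCQSym$. A closely related basis is due to Grinberg and Vassilieva \cite{GV}. In another direction, Taylor \cite{T15,T16} proved that several families of formal group laws have non-negative coefficients by means of hypergraph colourings, and Pawlowski \cite{P22} proved Schur positivity for some of them.

We prove the conjecture of Aliniaeifard and Li in a stronger form and give the cancellation-free formula they asked for. We then solve the same positivity problem for every basis obtained by a change of variable. The link with formal group laws extends the idea of \cite{BNT} from the product to the internal coproduct. The main new tool is a pair of subtraction-free differential equations satisfied by an arbitrary formal group law, which leads to a tree formula for all of its coefficients.

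Section \ref{sec:synopsis} sets the earlier results next to the new ones, without proofs, and Section \ref{sec:prelim} collects three elementary lemmas. In Section \ref{sec:fgl} we compute the internal coproduct in the basis attached to any power series. In Section \ref{sec:trees} we prove the tree formula, Theorem \ref{thm:trees}, and the positivity criterion, Theorem \ref{thm:criterion}. Section \ref{sec:words} refines the formula to fundamental functions for a two-parameter family. Section \ref{sec:coideal} classifies the left co-ideals defined by block sizes. In Section \ref{sec:peak} we return to $\NCPeak$ and prove the conjecture in Theorem \ref{thm:peak}.

\section{A synopsis}\label{sec:synopsis}

All vector spaces are over $\bbC$, and ``non-negative'' means real and non-negative.

\subsection{The internal coproduct and earlier results}

A \emph{set composition} $\phi=\phi_1|\cdots|\phi_{\ell(\phi)}\vDash[n]$ is an ordered partition of $[n]=\{1,\dots,n\}$ into non-empty \emph{blocks}. It is \emph{odd} if every block has odd size. We write $\psi\leq\phi$ if $\psi$ arises from $\phi$ by erasing some bars. The set composition $\psi\land\varphi$ lists the non-empty sets $\psi_i\cap\varphi_j$ in the lexicographic order of $(i,j)$, so that $\psi\leq\psi\land\varphi$. For example,
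$$3|124\ \land\ 134|2=3|14|2\leq 3|1|4|2.$$

Let $\bM_\phi$ be the sum of the noncommutative monomials $\bx_{i_1}\cdots\bx_{i_n}$ in which $i_p\leq i_q$ exactly when the block of $p$ is weakly to the left of the block of $q$. These elements form the \emph{monomial basis} of $\NCQSym$, and the \emph{internal coproduct} is
\begin{equation}\label{eq:internal}
\Delta^\circ(\bM_\phi)=\sum_{\psi\land\varphi=\phi}\bM_\psi\otimes\bM_\varphi .
\end{equation}
A subspace $V$ is a \emph{left co-ideal} if $\Delta^\circ(V)\subseteq\NCQSym\otimes V$. By \cite[Lemma 7.3 and Theorem 7.5]{AL}, the \emph{enriched monomial functions}
\begin{equation}\label{eq:eta}
\boldeta_\phi=(-1)^{(n-\ell(\phi))/2}\sum_{\chi\leq\phi}2^{\ell(\chi)}\bM_\chi\qquad(\phi\vDash[n]\text{ odd})
\end{equation}
form a basis of $\NCPeak$. The reader may take this as the definition of $\NCPeak$. The following is known.\footnote{We follow the numbering of the version of \cite{AL} that treats the internal coproduct in Section 13.}

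\begin{enumerate}
\item For odd $\phi$, by \cite[Proposition 12.4 and Theorem 13.1]{AL},
\begin{equation}\label{eq:AL}
\Delta^\circ(\boldeta_\phi)=\sum_{\substack{\psi\land\varphi\leq\phi\\ \varphi\text{ odd}}}C_\varphi^{\phi\psi}\,\bM_\psi\otimes\boldeta_\varphi .
\end{equation}
The constants are signed sums involving Catalan numbers and powers of $2$ \cite[Corollary 12.8]{AL}. Their non-negativity is \cite[Conjecture 12.9]{AL}, and the request for a cancellation-free formula is in \cite[Remark 12.10]{AL}.
\item If $\psi=\phi$, the constants are products of tangent numbers, by \cite{ZLZ,KL}.
\item If $\psi$ has two blocks, they are structure constants of the ordinary product (compare Lemma \ref{lem:hopf}), so they can be read off from \cite{H07,BNT}.
\end{enumerate}

\subsection{Segmented permutations and fundamental functions}

A word $z_1\cdots z_m$ of positive integers is \emph{alternating} if $m$ is odd and
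$$z_1>z_2\leq z_3>z_4\leq\cdots\leq z_m .$$
One-letter words are alternating. A word has \emph{content} $\alpha$ if each letter $i$ occurs $\alpha_i$ times. Let $\Alt(\alpha)$ be the number of alternating words of content $\alpha$.

Let $\phi$ have $\ell$ blocks. For $A\subseteq[\ell-1]$, obtain $\phi^A\leq\phi$ by keeping the $p$th bar exactly when $p\in A$, and put
$$\bF^\phi_A=\sum_{A\subseteq C\subseteq[\ell-1]}\bM_{\phi^C}.$$
For fixed $\phi$, these elements form a basis of the span of $\{\bM_\psi:\psi\leq\phi\}$. When $\phi=\sigma(1)|\cdots|\sigma(n)$, they are the fundamental functions $\bF_{(A,\sigma)}$ of \cite[Section 5]{AL}.

A \emph{segmented permutation} $w=w^1|\cdots|w^k$ of $[\ell]$ is a permutation in one-line notation, cut into non-empty \emph{segments}. Let $\iDes(w)$ be the set of all $p$ such that $p+1$ lies to the left of $p$ in $w$. Let $\phi\circ w$ be the set composition whose $j$th block is the union of the $\phi_p$ with $p$ in $w^j$. For example, if $\phi=3|1|4|2$ and $w=213|4$, then $\iDes(w)=\{1\}$ and $\phi\circ w=134|2$.

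\subsection{Bases attached to power series}

Throughout, $f=\sum_{k\geq1}f_kt^k\in\bbC[[t]]$ with $f_1\neq0$. If $\chi\leq\phi$ and $\chi_j$ is a union of $k_j$ blocks of $\phi$, write $f_{\phi/\chi}=\prod_jf_{k_j}$. For every set composition $\phi$, odd or not, define
$$\boldeta^f_\phi=\sum_{\chi\leq\phi}f_{\phi/\chi}\,\bM_\chi .$$
By triangularity, $\{\boldeta^f_\phi\}$ is a basis of $\NCQSym$. Its \emph{structure constants} are the coefficients of the tensors $\bM_\psi\otimes\boldeta^f_\varphi$ in the elements $\Delta^\circ(\boldeta^f_\phi)$. The \emph{velocity} of $f$ is the series
$$v(t)=\frac{f_1\,(1+f(t))}{f'(t)}=\sum_{k\geq0}v_kt^k,\qquad v_0=1 .$$
Every series with constant term $1$ is a velocity, since we may take $f=\exp\left(f_1\int_0^t du/v(u)\right)-1$.

\begin{Example}\label{ex:bases}
The series $f=t$ gives the monomial basis, and $v=1+t$. For $q\neq-1$, the series $f=(q+1)t/(1-t)$ gives a lift of the basis of \cite{GV}, and $v=(1+qt)(1-t)$. Finally, let $\ii=\sqrt{-1}$ and
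$$f=\frac{1-\ii t}{1+\ii t}-1=2\sum_{k\geq1}(-\ii t)^k .$$
Then $v=1+t^2$ and $f_{\phi/\chi}=(-\ii)^{\ell(\phi)}2^{\ell(\chi)}$. Hence $\boldeta_\phi=\ii^{\,n}\boldeta^f_\phi$ for every odd $\phi\vDash[n]$.
\end{Example}

\subsection{The new results}

\begin{enumerate}
\item For every odd $\phi$, we show in Theorem \ref{thm:peak} that
$$\Delta^\circ(\boldeta_\phi)=\sum_w\bF^\phi_{\iDes(w)}\otimes\boldeta_{\phi\circ w},$$
summed over the segmented permutations of $[\ell(\phi)]$ with alternating segments. Each $C_\varphi^{\phi\psi}$ is a product of numbers $\Alt(\alpha)$, and we say exactly when it vanishes.
\item For every $f$, each structure constant of $\{\boldeta^f_\phi\}$ is a polynomial in $v_1,v_2,\dots$ with non-negative coefficients, given explicitly by increasing trees (Theorems \ref{thm:constants} and \ref{thm:trees}).
\item These constants are all non-negative if and only if all $v_k$ are (Theorem \ref{thm:criterion}).
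\item The $\boldeta^f_\phi$ with block sizes in a set $S$ span a left co-ideal if and only if $S$ is closed under sums of $k+1$ elements whenever $v_k\neq0$ (Theorem \ref{thm:coideal}).
\item The $\boldeta^f_\phi$ with $\phi$ odd form a basis of $\NCPeak$ with non-negative structure constants if and only if $v$ is an even series with non-negative coefficients (Theorem \ref{thm:allbases}).
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Set compositions and their types}

Fix $\psi\leq\phi$. Let $r=\ell(\psi)$, let $\beta_i$ be the number of blocks of $\phi$ inside $\psi_i$, and put $\beta=(\beta_1,\dots,\beta_r)$. If $\psi\land\varphi\leq\phi$, then $\psi_i\cap\varphi_j$ is a union of some number $\alpha^j_i\geq0$ of blocks of $\phi$. We call the sequence of vectors
$$(\alpha^1,\dots,\alpha^{\ell(\varphi)}),\qquad\alpha^j=(\alpha^j_1,\dots,\alpha^j_r),$$
the \emph{type} of $\varphi$ relative to $(\phi,\psi)$. For example, if $\phi=3|1|4|2$ and $\psi=3|124$, then $134|2$ has type $((1,2),(0,1))$.

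\begin{Lemma}\label{lem:type}
The type is a bijection from $\{\varphi:\psi\land\varphi\leq\phi\}$ to the set of sequences of non-zero vectors in $\mathbb{Z}_{\geq0}^r$ with sum $\beta$. The former set is closed under merging adjacent blocks, and merging adds the corresponding vectors.
\end{Lemma}

\begin{proof}
The blocks of $\psi\land\varphi$ inside $\psi_i$ are the non-empty sets among $\psi_i\cap\varphi_1,\psi_i\cap\varphi_2,\dots$, in this order. Thus $\psi\land\varphi\leq\phi$ holds, with type $(\alpha^1,\alpha^2,\dots)$, precisely when for each $i$ the set $\psi_i\cap\varphi_1$ is the union of the first $\alpha^1_i$ blocks of $\phi$ in $\psi_i$, the set $\psi_i\cap\varphi_2$ is the union of the next $\alpha^2_i$ blocks, and so on. This rule produces exactly one $\varphi$ from each sequence of non-zero vectors with sum $\beta$. It is preserved when two adjacent blocks are merged and their vectors are added.
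\end{proof}

\subsection{Composition of power series}

The next lemma is the composition rule of \cite{H00,FPT,HI}, stated for set compositions.

\begin{Lemma}\label{lem:compose}
If $g$ and $h$ have zero constant term and non-zero linear term, then
$$\boldeta^{g\circ h}_\phi=\sum_{\chi\leq\phi}h_{\phi/\chi}\,\boldeta^g_\chi .$$
\end{Lemma}

\begin{proof}
Let $\psi\leq\phi$, with $\beta$ as above. The coefficient of $\bM_\psi$ on the right is
$$\sum_{\psi\leq\chi\leq\phi}h_{\phi/\chi}\,g_{\chi/\psi}=\prod_i\sum_{k\geq1}g_k\,[t^{\beta_i}]h^k=(g\circ h)_{\phi/\psi},$$
because $\chi$ can be chosen separately inside each block of $\psi$.
\end{proof}

\subsection{The Hopf structure}

The ordinary coproduct $\Delta$ of $\NCQSym$ acts on $\bM_\phi$ by \emph{deconcatenation}: one cuts the list of blocks into two possibly empty lists in all ways, and standardizes both. For $\phi\vDash[n]$ and $\phi'\vDash[n']$, let $\phi*\phi'\vDash[n+n']$ consist of the blocks of $\phi$ followed by those of $\phi'$ shifted by $n$.

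\begin{Lemma}\label{lem:hopf}
The coproduct $\Delta$ acts on $\boldeta^f_\phi$ by deconcatenation. If $\phi\vDash[n]$ and $\phi'\vDash[n']$ with $n,n'\geq1$, and $\psi=1\cdots n\,|\,(n+1)\cdots(n+n')$, then the part of $\Delta^\circ(\boldeta^f_{\phi*\phi'})$ with left factor $\bM_\psi$ is $\bM_\psi\otimes\boldeta^f_\phi\boldeta^f_{\phi'}$.
\end{Lemma}

\begin{proof}
The first claim holds because $f_{\phi/\chi}$ is a product over the blocks of $\chi$. For the second, multiplying power series gives
$$\bM_\chi\bM_{\chi'}=\sum_{\psi\land\varphi=\chi*\chi'}\bM_\varphi\qquad(\chi\vDash[n],\ \chi'\vDash[n']).$$
By \eqref{eq:internal}, a term $\bM_\xi$ of $\boldeta^f_{\phi*\phi'}$ yields the left factor $\bM_\psi$ only if $\psi\leq\xi$, that is, $\xi=\chi*\chi'$ with $\chi\leq\phi$ and $\chi'\leq\phi'$. Such a term contributes $f_{\phi/\chi}f_{\phi'/\chi'}\,\bM_\psi\otimes\bM_\chi\bM_{\chi'}$. Now sum over $\chi$ and $\chi'$.
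\end{proof}

\section{The internal coproduct and formal group laws}\label{sec:fgl}

Let $x_1,x_2,\dots$ be commuting variables. Define the symmetric series $G=G(x_1,x_2,\dots)$, with zero constant term, by
\begin{equation}\label{eq:G}
1+f(G)=\prod_{i}(1+f(x_i)).
\end{equation}
Put $L=\log(1+f)/f_1$. Then
\begin{equation}\label{eq:L}
L'=1/v\qquad\text{and}\qquad L(G)=\sum_iL(x_i).
\end{equation}
So $G$ depends only on $v$. Its specialization $G(x,y)$ to two variables is the formal group law with logarithm $L$, and
\begin{equation}\label{eq:assoc}
G(x_1,\dots,x_r)=G(x_1,G(x_2,\dots,x_r)).
\end{equation}
For a non-zero vector $\alpha\in\mathbb{Z}_{\geq0}^r$, write $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$, and
$$c_\alpha=[x^\alpha]\,G,\qquad\text{where }x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}.$$
Differentiating $L(G(x,y))=L(x)+L(y)$ with respect to $y$ at $y=0$ gives
\begin{equation}\label{eq:hook}
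c_{(k,1)}=v_k .
\end{equation}

\begin{Theorem}\label{thm:constants}
For every $f$ and every set composition $\phi$,
$$\Delta^\circ(\boldeta^f_\phi)=\sum_{\psi\land\varphi\leq\phi}c_{\alpha^1}c_{\alpha^2}\cdots c_{\alpha^{\ell(\varphi)}}\;\bM_\psi\otimes\boldeta^f_\varphi,$$
where $(\alpha^1,\dots,\alpha^{\ell(\varphi)})$ is the type of $\varphi$ relative to $(\phi,\psi)$.
\end{Theorem}

\begin{proof}
We compare the coefficients of $\bM_\psi\otimes\bM_\xi$. Unless $\psi\land\xi\leq\phi$, the coefficient is zero on the left by \eqref{eq:internal}, and zero on the right by Lemma \ref{lem:type}. So let $\psi\land\xi\leq\phi$, and let $\xi$ have type $(\gamma^1,\dots,\gamma^s)$. The coefficient on the left is
$$f_{\phi/(\psi\land\xi)}=\prod_{p=1}^s\ \prod_{i:\,\gamma^p_i>0}f_{\gamma^p_i}=\prod_{p=1}^s[x^{\gamma^p}]\prod_i(1+f(x_i)).$$
By Lemma \ref{lem:type}, choosing $\varphi\geq\xi$ with $\psi\land\varphi\leq\phi$ amounts to writing each $\gamma^p$ as an ordered sum of non-zero vectors. A sum with $k$ terms contributes the factor $f_k$ to $f_{\varphi/\xi}$. The coefficient on the right is therefore
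$$\prod_{p=1}^s\ \sum_{k\geq1}f_k\,[x^{\gamma^p}]\,G^k=\prod_{p=1}^s[x^{\gamma^p}]\,f(G).$$
Since no $\gamma^p$ is zero, the two expressions agree by \eqref{eq:G}.
\end{proof}

\section{Admissible trees and the positivity criterion}\label{sec:trees}

Computing $c_\alpha$ directly from \eqref{eq:L} involves the reciprocal $1/v$ and a compositional inverse, and both introduce signs. In this section we remove them.

\subsection{Two differential equations}

We use the divided differences
\begin{align*}
v[x,z]&=\frac{v(z)-v(x)}{z-x}=\sum_{a,c\geq0}v_{a+c+1}\,x^az^c,\\
v[x,x,z]&=\frac{v(z)-v(x)-(z-x)v'(x)}{(z-x)^2}=\sum_{a,b,c\geq0}v_{a+b+c+2}\,x^{a+b}z^c .
\end{align*}
The second line is the derivative of the first with respect to $x$.

\begin{Lemma}\label{lem:ode}
Let $H=G(x,y)$ and $U=(H-x)/v(x)$. Then $H=U=y$ at $x=0$, and
$$\frac{\partial H}{\partial x}=1+U\,v[x,H],\qquad\frac{\partial U}{\partial x}=U^2\,v[x,x,H].$$
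\end{Lemma}

\begin{proof}
The initial values follow from $G(0,y)=y$ and $v(0)=1$. By \eqref{eq:L},
$$\frac{\partial H}{\partial x}=\frac{v(H)}{v(x)}=1+\frac{H-x}{v(x)}\,v[x,H],$$
which is the first equation. For the second, we have
\[
\frac{\partial U}{\partial x}=\frac{v(H)/v(x)-1}{v(x)}-\frac{(H-x)v'(x)}{v(x)^2}=\frac{v(H)-v(x)-(H-x)v'(x)}{v(x)^2}=U^2\,v[x,x,H].\qedhere
\]
\end{proof}

\subsection{Admissible trees}

An \emph{increasing plane tree} on $[m]$ is a rooted tree with vertex set $[m]$ in which the children of each vertex are ordered from left to right and are larger than their parent. Its weight is
$$v^T=\prod_{u\in[m]}v_{d(u)},$$
where $d(u)$ is the number of children of $u$. Given $\alpha$ with $|\alpha|=m$, give the $\alpha_1$ smallest elements of $[m]$ colour $1$, the next $\alpha_2$ elements colour $2$, and so on.

\begin{Definition}\label{def:admissible}
Let $T$ be an increasing plane tree on $[m]$, coloured according to $\alpha$.
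\begin{enumerate}
\item A non-root vertex is \emph{idle} if it is a leaf with the same colour as its parent. Otherwise it is \emph{active}.
\item An active vertex is \emph{firm} if its colour differs from that of its parent, or if it has at least two active children and the two leftmost of them are firm. This is a recursion starting at the leaves.
\item The tree $T$ is \emph{admissible} if every vertex that is not a leaf has an active child, and its leftmost active child is firm.
\end{enumerate}
Let $\mathcal{T}(\alpha)$ be the set of admissible trees.
\end{Definition}

\begin{Example}\label{ex:trees}
Let $\alpha=(2,2)$. The six trees whose root has three children are admissible. There are four other admissible trees, shown below with colour $2$ shaded.
\begin{center}
\begin{tikzpicture}[level distance=8mm,sibling distance=9mm,
every node/.style={draw,rectangle,minimum size=5mm,inner sep=1pt},
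g/.style={fill=gray!30}]
\node at (0,0) {1} child {node {2} child {node[g] {3}} child {node[g] {4}}};
\node at (3,0) {1} child {node {2} child {node[g] {4}} child {node[g] {3}}};
\node at (6,0) {1} child {node[g] {4}} child {node {2} child {node[g] {3}}};
\node at (9,0) {1} child {node[g] {3}} child {node {2} child {node[g] {4}}};
\end{tikzpicture}
\end{center}
In the last two trees the vertex $2$ is active but not firm, so their mirror images are not admissible. The total weight is $6v_3+4v_1v_2$.
\end{Example}

\begin{Theorem}\label{thm:trees}
For every non-zero $\alpha\in\mathbb{Z}_{\geq0}^r$,
$$c_\alpha=\frac{1}{\alpha!}\sum_{T\in\mathcal{T}(\alpha)}v^T .$$
\end{Theorem}

\begin{proof}
Let
$$A=\sum_{\alpha\in\mathbb{Z}_{\geq0}^r\setminus\{0\}}\ \sum_{T\in\mathcal{T}(\alpha)}v^T\,\frac{x^\alpha}{\alpha!}.$$
We prove that $A=G(x_1,\dots,x_r)$ by induction on $r$. Write $x=x_1$ and $Y=A|_{x=0}$. Then $Y=0$ if $r=1$, and $Y=G(x_2,\dots,x_r)$ by induction if $r>1$.

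Definition \ref{def:admissible} makes sense on any subset of $[m]$, with the inherited order and colours. The usual product rule for exponential generating functions, with one variable for each colour, thus applies to ordered lists of trees. Call the subtrees rooted at the children of the root the \emph{branches}. Whether a vertex is idle, active or firm depends only on the subtree rooted at it and on the colour of its parent. Hence a tree is admissible if and only if its branches are admissible and its root satisfies condition (3).

Call an admissible tree \emph{special} if its root would be firm when attached to a parent of colour $1$. Explicitly, either the root has colour larger than $1$, or it has colour $1$ and at least two active children, the two leftmost of which are firm. Let $B$ be the part of the sum $A$ that comes from special trees. Every admissible tree without colour $1$ is special, so
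\begin{equation}\label{eq:initial}
A|_{x=0}=B|_{x=0}=Y .
\end{equation}

If colour $1$ occurs in a tree, then the root is the smallest vertex of colour $1$, and deleting it corresponds to applying $\partial/\partial x$. Such a tree is admissible exactly when it is a single vertex, or its list of branches consists of $a\geq0$ single vertices of colour $1$, then a special tree, then $c\geq0$ admissible trees. A single vertex of colour $1$ is not special, so this description is unique. Therefore
\begin{equation}\label{eq:A}
\frac{\partial A}{\partial x}=1+\sum_{a,c\geq0}v_{a+c+1}\,x^aBA^c=1+B\,v[x,A].
\end{equation}
Likewise, a tree with root of colour $1$ is special exactly when its list of branches consists of $a$ single vertices of colour $1$, a special tree, $b$ single vertices of colour $1$, a second special tree, and $c$ admissible trees. Therefore
\begin{equation}\label{eq:B}
\frac{\partial B}{\partial x}=\sum_{a,b,c\geq0}v_{a+b+c+2}\,x^aBx^bBA^c=B^2\,v[x,x,A].
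\end{equation}

Equations \eqref{eq:A} and \eqref{eq:B} determine the coefficients of $x^{k+1}$ in $A$ and $B$ from those of $1,x,\dots,x^k$. So they have only one solution satisfying \eqref{eq:initial}. By Lemma \ref{lem:ode}, the pair $(H,U)$ evaluated at $y=Y$ is such a solution. Hence $A=G(x_1,Y)$, which equals $G(x_1,\dots,x_r)$ by \eqref{eq:assoc}.
\end{proof}

\begin{Remark}
If $\alpha=(1,\dots,1)$, every increasing plane tree is admissible. In this case Theorem \ref{thm:trees} is the classical tree expansion \cite{BFS} of the solution of $g'=v(g)$, $g(0)=0$.
\end{Remark}

\subsection{The positivity criterion}

\begin{Theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item All structure constants of $\{\boldeta^f_\phi\}$ are non-negative.
\item All structure constants with $\phi=1|2|\cdots|n$, $n\geq1$, are non-negative.
\item The velocity of $f$ has non-negative coefficients.
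\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2). Take $\phi=1|2|\cdots|(k+1)$, $\psi=1\cdots k\,|\,(k+1)$, and let $\varphi$ have one block. By Theorem \ref{thm:constants} and \eqref{eq:hook}, the structure constant is $v_k$, so (2) implies (3). Theorems \ref{thm:constants} and \ref{thm:trees} show that (3) implies (1).
\end{proof}

\begin{Corollary}\label{cor:fgl}
Let $x+y+\sum_{i,j\geq1}a_{ij}x^iy^j$ be a commutative formal group law over $\mathbb{R}$. Then $i!\,j!\,a_{ij}$ is a universal polynomial in $a_{11},a_{21},a_{31},\dots$ with non-negative integer coefficients. In particular, all $a_{ij}$ are non-negative if and only if all $a_{k1}$ are.
\end{Corollary}

\begin{proof}
In characteristic zero, every such law has a logarithm $L=t+\cdots$; see \cite{Haz}. It is therefore the series $G(x,y)$ attached to $f=e^L-1$. Apply Theorem \ref{thm:trees} and \eqref{eq:hook}.
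\end{proof}

For instance, Example \ref{ex:trees} gives $4a_{22}=6a_{31}+4a_{11}a_{21}$.

\begin{Remark}
To our recollection, the last assertion of Corollary \ref{cor:fgl} was proposed as a conjecture by Taylor in connection with \cite{T16}, although we cannot give an exact reference. We know of no earlier proof.
\end{Remark}

\section{Words and the expansion in fundamental functions}\label{sec:words}

\subsection{Quadratic velocities}

Let $v=1+at+bt^2$. This covers all the bases in Example \ref{ex:bases}. A position $p\in[m-1]$ of a word $z=z_1\cdots z_m$ is a \emph{descent} if $z_p>z_{p+1}$, and an \emph{ascent} otherwise. If $z$ has $k$ ascents and each of them immediately follows a descent, put
$$\wt(z)=a^{m-1-2k}\,b^k .$$
Put $\wt(z)=0$ for all other words. The weight depends only on the length and the set of descents. When $a=0$ and $b=1$, it is $1$ on alternating words and $0$ on the rest.

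The next identity is classical. It is due to Carlitz \cite{C73} for $a=0$, and in general it is a form of a formula of Gessel recorded in \cite{SW}. We include a proof.

\begin{Lemma}\label{lem:words}
If $v=1+at+bt^2$, then $c_\alpha$ is the sum of $\wt(z)$ over the words $z$ of content $\alpha$.
\end{Lemma}

\begin{proof}
Both sides are polynomials in $a$ and $b$, so we may assume that $v=(1+st)(1+ut)$ with $s\neq u$. Then $L=\frac{1}{s-u}\log\frac{1+st}{1+ut}$. With $E(t)=\prod_i(1+x_it)=\sum_ke_kt^k$, equation \eqref{eq:L} becomes $(1+sG)/(1+uG)=E(s)/E(u)$. Hence
\begin{equation}\label{eq:rational}
G=\frac{E(s)-E(u)}{sE(u)-uE(s)}=\frac{\sum_{k\geq1}d_{k-1}e_k}{1-b\sum_{k\geq2}d_{k-2}e_k},
\end{equation}
where $d_k=(s^{k+1}-u^{k+1})/(s-u)=[t^k](1-at+bt^2)^{-1}$. Thus $d_k$ is the total weight of the tilings of $k$ consecutive positions by monominoes of weight $a$ and dominoes of weight $-b$.

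For a word $z$ of length $m$, let $\delta_p$ be $1$ if $p$ is a descent and $0$ otherwise. Then $\wt(z)$ is the total weight of the tilings of $[m-1]$ by monominoes $\{p\}$ of weight $a\delta_p$ and dominoes $\{p,p+1\}$ of weight $b\delta_p(1-\delta_{p+1})$. Replace each domino by either a marked domino of weight $b\delta_p$ or an unmarked domino of weight $-b\delta_p\delta_{p+1}$. At each marked domino $\{p,p+1\}$, cut $z$ between $z_{p+1}$ and $z_{p+2}$.

In a non-zero term the pieces are strictly decreasing words, and there is no condition across a cut. A piece with $k$ letters contributes $d_{k-1}e_k$ if it is the last piece. Any other piece has $k\geq2$ and contributes $b\,d_{k-2}e_k$. So $\sum_z\wt(z)\,x_{z_1}\cdots x_{z_m}$, summed over all non-empty words, is the right-hand side of \eqref{eq:rational}.
\end{proof}

\begin{Theorem}\label{thm:fundamental}
If $f$ has velocity $1+at+bt^2$, then for every non-empty set composition $\phi$,
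$$\Delta^\circ(\boldeta^f_\phi)=\sum_{w=w^1|\cdots|w^k}\wt(w^1)\cdots\wt(w^k)\;\bF^\phi_{\iDes(w)}\otimes\boldeta^f_{\phi\circ w},$$
where $w$ runs over the segmented permutations of $[\ell(\phi)]$.
\end{Theorem}

\begin{proof}
Fix $\psi=\phi^C$, and let $\beta$ be as in Lemma \ref{lem:type}. By Theorem \ref{thm:constants} and Lemmas \ref{lem:type} and \ref{lem:words}, the right factor of $\bM_\psi$ in $\Delta^\circ(\boldeta^f_\phi)$ is
\begin{equation}\label{eq:segwords}
\sum_{z=z^1|\cdots|z^k}\wt(z^1)\cdots\wt(z^k)\,\boldeta^f_{\varphi(z)} .
\end{equation}
Here $z$ runs over the words of content $\beta$ cut into non-empty segments, and $\varphi(z)$ is the set composition whose type is the list of contents of the segments.

Standardize $z$: number its $1$s from left to right, then its $2$s, and so on, keeping the cuts. This is a bijection onto the segmented permutations $w$ with $\iDes(w)\subseteq C$. It preserves descents, and so it preserves the weights of the segments. The letters $i$ of $z$ become, from left to right, the indices of the blocks of $\phi$ inside $\psi_i$. Comparing with the proof of Lemma \ref{lem:type}, we get $\varphi(z)=\phi\circ w$. Thus \eqref{eq:segwords} equals
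$$\sum_{w:\ \iDes(w)\subseteq C}\wt(w^1)\cdots\wt(w^k)\,\boldeta^f_{\phi\circ w}.$$
Tensor on the left with $\bM_{\phi^C}$ and sum over $C$.
\end{proof}

\subsection{Fundamental positivity is a stronger property}

\begin{Proposition}\label{prop:sharp}
Let $f$ have velocity $1+\varepsilon t+t^4$ with $\varepsilon>0$ sufficiently small, and let $\phi=1|2|\cdots|10$. All structure constants of $\{\boldeta^f_\varphi\}$ are non-negative, but $\Delta^\circ(\boldeta^f_\phi)$ has a negative coefficient when expanded in the tensors $\bF^\phi_A\otimes\boldeta^f_\varphi$.
\end{Proposition}

\begin{proof}
The first claim follows from Theorem \ref{thm:criterion}. For the second, let $\phi=1|2|\cdots|m$ and let $\varphi$ have one block. By Theorem \ref{thm:constants} and inclusion-exclusion, the coefficient of $\bF^\phi_{[m-1]}\otimes\boldeta^f_\varphi$ is
$$\kappa_m=\sum_{\alpha\vDash m}(-1)^{m-\ell(\alpha)}c_\alpha=\langle G,e_m\rangle .$$
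Here the sum is over compositions of $m$, and we used the Hall inner product together with $c_\alpha=\langle G,h_\alpha\rangle$ and $e_m=\sum_{\alpha\vDash m}(-1)^{m-\ell(\alpha)}h_\alpha$. Since $\langle p_\lambda,e_m\rangle=(-1)^{m-\ell(\lambda)}$ for $\lambda\vdash m$, the series $\kappa=\sum_m\kappa_mt^m$ is the image of $G$ under the algebra map $p_k\mapsto-(-t)^k$. By \eqref{eq:L}, we have $L(\kappa)=-L(-t)$.

Now $L=L_0-\varepsilon I+O(\varepsilon^2)$, where $L_0=\int_0^t(1+u^4)^{-1}du$ is odd and $I=\int_0^tu(1+u^4)^{-2}du$ is even. It follows that
$$\kappa=t+2\varepsilon(1+t^4)I+O(\varepsilon^2)=t+\varepsilon\left(t^2+\frac{t^6}{3}-\frac{t^{10}}{15}+\cdots\right)+O(\varepsilon^2).$$
So $\kappa_{10}$ is a polynomial in $\varepsilon$ with lowest term $-\varepsilon/15$.
\end{proof}

\section{Left co-ideals defined by block sizes}\label{sec:coideal}

For a set $S$ of positive integers, let $V^f_S$ be the span of $1$ and of all $\boldeta^f_\phi$ whose block sizes lie in $S$. Hopf subalgebras of $\QSym$ of this kind appear in \cite{GV} for the basis studied there.

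\begin{Theorem}\label{thm:coideal}
The following are equivalent.
\begin{enumerate}
\item $V^f_S$ is a left co-ideal under the internal coproduct.
\item $V^f_S$ is a Hopf subalgebra of $\NCQSym$.
\item Whenever $v_k\neq0$, every sum of $k+1$ elements of $S$, with repetition allowed, lies in $S$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (1). By Lemma \ref{lem:hopf}, the space $V^f_S$ is closed under the product and under $\Delta$. Being graded and connected, it is a Hopf subalgebra.

Assume (2). Let $k\geq1$, $v_k\neq0$ and $s_1,\dots,s_{k+1}\in S$. Choose $\phi$ with block sizes $s_1,\dots,s_k$, and $\phi'$ with a single block of size $s_{k+1}$. By Lemma \ref{lem:hopf}, Theorem \ref{thm:constants} and \eqref{eq:hook}, the basis element with one block occurs in $\boldeta^f_\phi\boldeta^f_{\phi'}$ with coefficient $v_k$. Hence $s_1+\dots+s_{k+1}\in S$.

Assume (3), and suppose that $c_\alpha\neq0$ with $|\alpha|=m$. By Theorem \ref{thm:trees}, some tree on $[m]$ has non-zero weight. Counting its edges gives $m-1=k_1+\dots+k_p$ with every $v_{k_i}\neq0$. In a sum of $m$ elements of $S$, we may replace $k_1+1$ terms by their sum, then $k_2+1$ terms, and so on, until one term is left. Thus every sum of $m$ elements of $S$ lies in $S$. Now let $\phi$ have block sizes in $S$. In a non-zero term of Theorem \ref{thm:constants}, the block $\varphi_j$ is a union of $|\alpha^j|$ blocks of $\phi$, and $c_{\alpha^j}\neq0$. Hence $|\varphi_j|\in S$, which gives (1).
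\end{proof}

\begin{Corollary}\label{cor:N}
Let $N\geq1$ and $S=\{1,N+1,2N+1,\dots\}$. Then $V^f_S$ is a left co-ideal if and only if $v\in\bbC[[t^N]]$. All such $f$ give the same space $V^f_S$.
\end{Corollary}

\begin{proof}
A sum of $k+1$ elements of $S$ lies in $S$ exactly when $N$ divides $k$. This proves the first claim. If $f$ and $g$ both have velocity in $\bbC[[t^N]]$, then $\log(1+f)$ and $\log(1+g)$ lie in $t\,\bbC[[t^N]]$ by \eqref{eq:L}. The series in $t\,\bbC[[t^N]]$ with non-zero linear term form a group under composition, so $f=g\circ h$ with $h$ in this group. If $\phi$ has block sizes in $S$ and $h_{\phi/\chi}\neq0$, then $\chi$ also has block sizes in $S$. Lemma \ref{lem:compose} gives $V^f_S\subseteq V^g_S$, and equality follows by symmetry.
\end{proof}

\begin{Remark}
For each $N$ we obtain a Hopf subalgebra and left co-ideal, and $v=1+t^N$ gives a basis of it with non-negative structure constants. The cases $N=1$ and $N=2$ are $\NCQSym$ and $\NCPeak$. For $N\geq3$ the construction differs from the higher order peak algebras of Krob and Thibon \cite{KT}, whose bases allow all parts not divisible by $N$.
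\end{Remark}

\section{The structure constants of the peak algebra in noncommuting variables}\label{sec:peak}

\subsection{The enriched monomial basis}

We can now sharpen \cite[Theorem 13.1]{AL} and prove \cite[Conjecture 12.9]{AL}.

\begin{Theorem}\label{thm:peak}
Let $\phi$ be a non-empty odd set composition.
\begin{enumerate}
\item We have
$$\Delta^\circ(\boldeta_\phi)=\sum_w\bF^\phi_{\iDes(w)}\otimes\boldeta_{\phi\circ w},$$
where $w$ runs over the segmented permutations of $[\ell(\phi)]$ all of whose segments are alternating.
\item Let $\varphi$ be odd with $\psi\land\varphi\leq\phi$, and let $(\alpha^1,\dots,\alpha^{\ell(\varphi)})$ be its type. Then
$$C_\varphi^{\phi\psi}=\prod_{j=1}^{\ell(\varphi)}\Alt(\alpha^j).$$
In particular, $C_\varphi^{\phi\psi}$ is a non-negative integer.
\item In the setting of (2), $C_\varphi^{\phi\psi}>0$ if and only if $2\alpha^j_i\leq|\alpha^j|+1$ for all $i$ and $j$.
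\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\phi\vDash[n]$, and let $f$ be the last series of Example \ref{ex:bases}. Then $v=1+t^2$, so $\wt$ is the indicator function of the alternating words. These have odd length, so $\phi\circ w$ is odd in every non-zero term of Theorem \ref{thm:fundamental}. Multiplying that identity by $\ii^{\,n}$ gives (1). In the same way, Theorem \ref{thm:constants} and Lemma \ref{lem:words} show that the coefficient of $\bM_\psi\otimes\boldeta_\varphi$ in $\Delta^\circ(\boldeta_\phi)$ is $\prod_j\Alt(\alpha^j)$. By \eqref{eq:AL}, this is (2).

Each $|\alpha^j|$ is odd, because $\phi$ and $\varphi$ are odd. So for (3) we must show that $2k+1$ letters can be arranged into an alternating word if and only if no letter occurs more than $k+1$ times. The condition is necessary, since each of the $k$ pairs $z_{2p-1}>z_{2p}$ contains a given letter at most once. Conversely, sort the letters as $y_1\leq\dots\leq y_{2k+1}$. The condition says that $y_p<y_{p+k+1}$ for $1\leq p\leq k$, and then
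$$y_{k+2}\,y_1\,y_{k+3}\,y_2\cdots y_{2k+1}\,y_k\,y_{k+1}$$
is alternating.
\end{proof}

\begin{Example}
The alternating permutations of $[3]$ are $213$ and $312$. For $\phi=1|2|3$ we get
$$\Delta^\circ(\boldeta_{1|2|3})=\sum_{\sigma\in\mathfrak{S}_3}\bF^\phi_{\iDes(\sigma)}\otimes\boldeta_{\sigma(1)|\sigma(2)|\sigma(3)}+\left(\bF^\phi_{\{1\}}+\bF^\phi_{\{2\}}\right)\otimes\boldeta_{123}.$$
Next let $\phi=3|1|4|2$ and $\psi=3|124$. The only alternating word of content $(1,2)$ is $212$, and there is none of content $(0,3)$. Hence $C^{\phi\psi}_{134|2}=C^{\phi\psi}_{1|234}=1$ and $C^{\phi\psi}_{124|3}=C^{\phi\psi}_{3|124}=0$, in agreement with \cite[Example 13.2]{AL}.
\end{Example}

\begin{Remark}
If $\psi=\phi$, all entries of $\alpha^j$ are $0$ or $1$, and $\Alt(\alpha^j)$ is a tangent number. Combined with \cite[Corollary 12.8]{AL}, this recovers the identity of \cite{ZLZ,KL}. Also, letting the variables commute respects the internal coproduct. So Theorem \ref{thm:peak} gives a positive rule, in Hsiao's basis, for Schocker's inclusion $\Delta^\circ(\Pi)\subseteq\QSym\otimes\Pi$.
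\end{Remark}

\subsection{All positive bases attached to power series}

\begin{Theorem}\label{thm:allbases}
The set $\{\boldeta^f_\phi:\phi\text{ odd}\}$ is a basis of $\NCPeak$ if and only if the velocity $v$ of $f$ is an even series. In that case we have the following.
\begin{enumerate}
\item The structure constants of this basis of $\NCPeak$ are all non-negative if and only if all $v_k$ are non-negative.
\item If all $v_k$ are non-negative and $v_2=1$, then the coefficient of $\bM_\psi\otimes\boldeta^f_\varphi$ in $\Delta^\circ(\boldeta^f_\phi)$ is at least $C_\varphi^{\phi\psi}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $S$ be the set of odd positive integers. By \eqref{eq:eta} and Example \ref{ex:bases}, we have $\NCPeak=V^g_S$ for a series $g$ of velocity $1+t^2$. Corollary \ref{cor:N} with $N=2$ shows that $V^f_S=V^g_S$ if $v$ is even. If $v$ is not even, it shows that $V^g_S$ is a left co-ideal while $V^f_S$ is not, so the two spaces differ.

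Part (1) follows from Theorem \ref{thm:criterion}, since $1|2|\cdots|n$ is odd. For (2), by Theorems \ref{thm:constants} and \ref{thm:trees} the coefficient is a polynomial in $v_2,v_4,\dots$ with non-negative coefficients. Its value at $v=1+t^2$ is $C_\varphi^{\phi\psi}$.
\end{proof}

\begin{Remark}
The velocity in Proposition \ref{prop:sharp} is not even. We do not know whether every positive basis in Theorem \ref{thm:allbases} also has a positive expansion in the tensors $\bF^\phi_A\otimes\boldeta^f_\varphi$.
\end{Remark}

\end{document}
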